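\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\dx}{\;\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title[Limit-case admissibility via weak compactness]{Limit-case admissibility for positive systems via weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arora, Gl\"uck, Paunonen, and Schwenninger proved that order-bounded control operators of a positive semigroup are zero-class $L^\infty$-admissible whenever the cone of the state space is normal, generating, and a face of the bidual wedge. We give a short proof of this theorem. One application of the Banach--Alaoglu theorem shows that order intervals of the state space do not grow in the extrapolation space, and this yields admissibility and the zero-class estimate together. The same step proves their abstract theorem on faces of cones. We also give an elementary proof of their zero-class theorem for observation operators on reflexive spaces.
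\end{abstract}

\maketitle

\section{Introduction}

Consider the linear system
\[
    \dot x(t)=Ax(t)+Bu(t),\qquad x(0)=0,
\]
where $A$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space $X$, and $B$ is a bounded operator from a Banach space $U$ into the extrapolation space $X_{-1}$. The state at time $\tau>0$ is given by the input map
\begin{equation}\label{eq:input}
    \Phi_\tau:L^\infty([0,\tau],U)\to X_{-1},\qquad
    u\mapsto\int_0^\tau T_{-1}(\tau-s)Bu(s)\dx s .
\end{equation}
Following Weiss \cite{Weiss}, one calls $B$ \emph{$L^\infty$-admissible} if $\Phi_\tau$ takes its values in $X$. The admissibility is \emph{zero-class} if, moreover, $\norm{\Phi_\tau}_{L^\infty\to X}\to0$ as $\tau\downarrow0$.

For positive semigroups, these properties can be forced by the order structure. B\'atkai, Jacob, Voigt, and Wintermayr \cite{BJVW} introduced the relevant order on $X_{-1}$, and Wintermayr \cite[Chapter~4]{Wintermayr} used it to obtain admissibility criteria on Banach lattices. The subject of this note is the main theorem of Arora, Gl\"uck, Paunonen, and Schwenninger \cite[Theorem~4.10]{AGPS}. It says that if $X_+$ is normal, generating, and a face of $X''_+$, then every $B$ that maps the unit ball of $U$ into an order interval of $X_{-1}$ is zero-class $L^\infty$-admissible. We prove it as Theorem~\ref{thm:main}, without assuming that $X_+$ is generating.

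The difficulty is to show that an element of $X_{-1}$ lying between two elements of $X$ belongs to $X$. In \cite{AGPS} this is derived from an abstract theorem on faces \cite[Theorem~2.5]{AGPS}. Its proof defines a functional on a subspace of $X'$ and extends it to an element of $X''$ under two order constraints. This requires a dominated extension theorem \cite[Proposition~2.4]{AGPS}, the duality between normal and generating cones, and the automatic continuity of positive functionals. The subsequent paper \cite[Theorem~2.1(c)]{AGS} also obtains faces by this extension method. The zero-class property is a separate step \cite[Theorem~4.5]{AGPS}. By recent work of Arora, Preu{\ss}ler, and Schwenninger \cite[Proposition~2.1]{APS}, this last step is valid for every $L^\infty$-admissible operator, but that deeper result takes admissibility as its hypothesis.

We show that no functional has to be constructed or extended. The resolvent approximations of the given element form a bounded sequence in $X$, and any weak${}^*$ cluster point of this sequence is the vector we are looking for (Section~\ref{sec:order}). The admissibility theorem, with an explicit bound, then follows in a few lines (Section~\ref{sec:control}). Besides textbook facts on semigroups, the proof needs only the Banach--Alaoglu theorem, the uniform boundedness principle, and the weak closedness of closed convex sets.

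The approximating operators and the order estimate for $\Phi_\tau u$ are taken from \cite{AGPS}. Cluster points of positive approximations are a familiar tool, and they serve in \cite[Theorem~2.1(a)]{AGS} to construct moduli. Our contribution is to use them in place of the whole extension argument.

Section~\ref{sec:observation} is independent of the rest. It treats the result that \cite{AGPS} highlights for observation operators: on a reflexive state space, $L^1$-admissibility is zero-class if the output space is an AL-space \cite[Theorem~3.9]{AGPS}. The work of Preu{\ss}ler and Schwenninger \cite[Proposition~2.1]{PS} covers arbitrary output spaces. Both proofs invoke a theorem of Dunford--Pettis type, whereas we argue directly. We first fix the terminology.

\subsection*{Ordered Banach spaces}

Ordered spaces are taken over the real field, and $B_X$ is the closed unit ball of $X$. A \emph{wedge} is a non-empty set that is stable under sums and under multiplication by non-negative scalars. A \emph{pre-ordered Banach space} is a Banach space $X$ with a closed wedge $X_+$. We write $x\le y$ for $y-x\in X_+$ and put $[a,b]_X:=\{x\in X: a\le x\le b\}$. Subsets of such intervals are \emph{order-bounded}. If $X_+\cap-X_+=\{0\}$, then $X_+$ is a \emph{cone} and $X$ is an \emph{ordered Banach space}. An operator is \emph{positive} if it maps one wedge into the other, and $\calL(X,Z)_+$ is the set of bounded positive operators from $X$ to $Z$.

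The cone is \emph{generating} if $X=X_+-X_+$. It is \emph{normal} if there is $M\ge1$ such that $0\le x\le y$ implies $\norm x\le M\norm y$. Applying this to $0\le x+h\le 2h$, we get
\begin{equation}\label{eq:normal}
    -h\le x\le h\quad\Longrightarrow\quad \norm x\le(2M+1)\norm h .
\end{equation}
A wedge $F\subseteq X_+$ is a \emph{face} of $X_+$ if $[0,x]_X\subseteq F$ for every $x\in F$.

We regard $X$ as a subspace of $X''$. The \emph{bidual wedge} $X''_+$ consists of those $\xi\in X''$ that are non-negative on all positive functionals in $X'$. It is weak${}^*$-closed, and $X\cap X''_+=X_+$ by Hahn--Banach separation. The cone $X_+$ is a face of $X''_+$ if, for instance, $X$ is reflexive or a Banach lattice with order continuous norm.

\subsection*{Operator semigroups}

The following standard facts can be found in \cite[Sections~II.1, II.3, and~II.5]{EN}. Let $\omega_0$ be the growth bound of the semigroup and fix a real $\lambda>\omega_0$. The space $X_{-1}$ is the completion of $X$ for the norm $\norm x_{-1}:=\norm{R(\lambda,A)x}$. The semigroup extends to a $C_0$-semigroup $(T_{-1}(t))_{t\ge0}$ on $X_{-1}$ whose generator $A_{-1}$ has domain $X$, and $\norm x=\norm{(\lambda-A_{-1})x}_{-1}$ for $x\in X$. For $b\in X_{-1}$ and $\tau\ge0$,
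\begin{equation}\label{eq:integral}
    \int_0^\tau T_{-1}(s)b\dx s\in X
    \quad\text{and}\quad
    A_{-1}\int_0^\tau T_{-1}(s)b\dx s=T_{-1}(\tau)b-b .
\end{equation}
For integers $n>\max\{\omega_0,0\}$, the operator $nR(n,A_{-1})$ is bounded from $X_{-1}$ to $X$ and acts on $X$ as $x\mapsto n\int_0^\infty e^{-nt}T(t)x\dx t$. As $n\to\infty$, these operators converge strongly to the identity, both on $X$ and on $X_{-1}$.

\section{Order intervals in the extrapolation space}\label{sec:order}

We argue first for an abstract pair of spaces and then specialise to $X$ and $X_{-1}$.

\subsection{Lifting order intervals}

The next theorem contains \cite[Theorem~2.5]{AGPS}.

\begin{theorem}\label{thm:face}
Let $X$ be an ordered Banach space whose cone is normal and a face of $X''_+$. Let $Z$ be a pre-ordered Banach space, let $J\in\calL(X,Z)_+$, and let $(R_n)$ be a sequence in $\calL(Z,X)_+$. Suppose that $R_nJx\to x$ and $JR_nz\to z$ weakly for all $x\in X$ and $z\in Z$. Then
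\[
    [0,Jx]_Z=J\big([0,x]_X\big)\qquad(x\in X).
\]
In particular, $J(X_+)$ is a face of $Z_+$ and, taking $x=0$, the wedge $Z_+$ is a cone.
\end{theorem}

\begin{proof}
The inclusion ``$\supseteq$'' is the positivity of $J$. Conversely, let $0\le z\le Jx$. Then
\begin{equation}\label{eq:sandwich}
    0\le R_nz\le R_nJx\qquad\text{for all }n.
\end{equation}
The right-hand side converges weakly to $x$ and is therefore bounded. By normality, $(R_nz)$ is bounded too, so a subnet $(R_{n_j}z)$ has a weak${}^*$ limit $y\in X''$. Passing to the limit in \eqref{eq:sandwich} gives $0\le y\le x$ in $X''$. Since $X_+=X\cap X''_+$ is a face of $X''_+$, it follows that $y\in[0,x]_X$. Hence $R_{n_j}z\to y$ weakly in $X$, and so $Jy=\lim_j JR_{n_j}z=z$, the limit being taken weakly in $Z$.
\end{proof}

\subsection{The case of $X_{-1}$}

Let $(T(t))_{t\ge0}$ be a positive $C_0$-semigroup on an ordered Banach space $X$. As in \cite{BJVW,AGPS}, we pre-order $X_{-1}$ by the wedge $X_{-1,+}$, the closure of $X_+$ in $X_{-1}$. By continuity, each $T_{-1}(t)$ leaves this wedge invariant. The operators
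\begin{equation}\label{eq:Rn}
    R_n:=nR(n,A_{-1})\in\calL(X_{-1},X)
\end{equation}
map $X_+$ into $X_+$ by their integral representation. Again by continuity, they map $X_{-1,+}$ into $X_+$. This gives \cite[Corollary~2.10]{AGPS} in the following form.

\begin{corollary}\label{cor:intervals}
Let $(T(t))_{t\ge0}$ be a positive $C_0$-semigroup on an ordered Banach space $X$ whose cone is normal and a face of $X''_+$. Then
\[
    [a,b]_{X_{-1}}=[a,b]_X\qquad(a,b\in X).
\]
In particular, $X_+$ is a face of $X_{-1,+}$.
\end{corollary}

\begin{proof}
After a translation, $a=0$. Apply Theorem~\ref{thm:face} to the inclusion $J:X\to X_{-1}$ and the operators \eqref{eq:Rn}.
\end{proof}

\section{Order-bounded control operators}\label{sec:control}

We work in the following setting.

\begin{assumption}\label{ass:control}
The space $X$ is an ordered Banach space with a normal cone, $M$ is the constant in \eqref{eq:normal}, and $(T(t))_{t\ge0}$ is a positive $C_0$-semigroup on $X$. The space $U$ is a Banach space, and $B\in\calL(U,X_{-1})$ maps $B_U$ into an order interval $[a,b]_{X_{-1}}$ with $a,b\in X_{-1}$.
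\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:control} hold and let $X_+$ be a face of $X''_+$. Then $B$ is zero-class $L^\infty$-admissible. More precisely, with $h_\tau:=\int_0^\tau T_{-1}(s)b\dx s\in X$, one has
\begin{equation}\label{eq:bound}
    \norm{\Phi_\tau u}\le(2M+1)\norm{h_\tau}\norm u_\infty
\end{equation}
for all $\tau>0$ and $u\in L^\infty([0,\tau],U)$, and $\norm{h_\tau}\to0$ as $\tau\downarrow0$.
\end{theorem}

\begin{proof}
By \eqref{eq:integral}, the vector $h_\tau$ lies in $X$ and
\[
    \norm{h_\tau}=\norm{\lambda h_\tau+b-T_{-1}(\tau)b}_{-1}\to0\qquad(\tau\downarrow0).
\]
Let $\norm u_\infty\le1$. Since $B_U$ is symmetric, $b\pm Bu(s)\in X_{-1,+}$ for almost every $s$. This wedge is closed and invariant under the semigroup, so
\begin{equation}\label{eq:order-estimate}
    h_\tau\pm\Phi_\tau u=\int_0^\tau T_{-1}(\tau-s)\big(b\pm Bu(s)\big)\dx s\in X_{-1,+}.
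\end{equation}
By Corollary~\ref{cor:intervals}, this means that $\Phi_\tau u\in[-h_\tau,h_\tau]_X$. Thus $\Phi_\tau u\in X$, and \eqref{eq:normal} gives \eqref{eq:bound}.
\end{proof}

The same estimate accounts for the companion results \cite[Theorems~4.5 and~4.6]{AGPS}, in which $X_+$ need not be a face of $X''_+$.

\begin{remark}
Suppose only that Assumption~\ref{ass:control} holds. Then \eqref{eq:bound} is still true for every $u$ with $\Phi_\tau u\in X$. Indeed, for $\norm u_\infty\le1$, the vectors $R_n(h_\tau\pm\Phi_\tau u)$ are in $X_+$ by \eqref{eq:order-estimate} and converge in $X$ to $h_\tau\pm\Phi_\tau u$, so \eqref{eq:normal} applies.

By \eqref{eq:integral}, this covers all step functions. If $u$ is continuous, choose step functions $u_k$ that converge to $u$ uniformly. Then $(\Phi_\tau u_k)$ is a Cauchy sequence in $X$ by \eqref{eq:bound}, and it converges to $\Phi_\tau u$ in $X_{-1}$. Hence $\Phi_\tau u\in X$ and \eqref{eq:bound} holds. So $B$ is always zero-class admissible with respect to continuous inputs.
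\end{remark}

\section{Observation operators on reflexive spaces}\label{sec:observation}

No order is involved in this section. Let $Y$ be a Banach space and let $C:\dom A\to Y$ be bounded for the graph norm. The operator $C$ is \emph{$L^1$-admissible} if, for each $\tau>0$, the map $x\mapsto CT(\cdot)x$ extends to a bounded operator $\Psi_\tau:X\to L^1([0,\tau],Y)$. It is \emph{zero-class} if, moreover, $\norm{\Psi_\tau}\to0$ as $\tau\downarrow0$. By density of $\dom A$, the function $\Psi_\tau x$ is the restriction of $\Psi_1x$ to $[0,\tau]$ whenever $\tau\le1$.

The proof below adapts the classical gliding hump method in $L^1$; compare \cite{KP} and \cite[Section~IV.2]{DU}. It is short here because the humps can only concentrate at $t=0$.

\begin{theorem}\label{thm:observation}
Let $(T(t))_{t\ge0}$ be a $C_0$-semigroup on a reflexive Banach space $X$ and let $Y$ be any Banach space. Then every $L^1$-admissible observation operator $C:\dom A\to Y$ is zero-class.
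\end{theorem}

\begin{proof}
As $\tau\downarrow0$, the norms $\norm{\Psi_\tau}$ decrease to a limit. Suppose that this limit is positive. After scaling $C$, we may assume that it equals $4$. Fix $\tau_1\in(0,1]$ with $\norm{\Psi_{\tau_1}}<5$.

Given $\tau_n$, choose $x_n\in B_X$ with $\norm{\Psi_{\tau_n}x_n}>3$. Then choose $\tau_{n+1}\in(0,\tau_n/2)$ so small that the function $g_n:=\mathbf 1_{(\tau_{n+1},\tau_n]}\Psi_{\tau_1}x_n$ still has $L^1$-norm greater than $3$. The remainder $r_n:=\Psi_{\tau_1}x_n-g_n$ has $L^1$-norm less than $5-3=2$.

The functions $g_n$ with $n\ge m$ live on disjoint subintervals of $[0,\tau_m]$. Therefore, every finite convex combination $x=\sum_{n\ge m}\alpha_nx_n$ satisfies
\[
    \norm{\Psi_{\tau_m}x}\ge\sum_{n\ge m}\alpha_n\norm{g_n}-\sum_{n\ge m}\alpha_n\norm{r_n}\ge1 .
\]
By continuity, $\norm{\Psi_{\tau_m}x}\ge1$ on the closed convex hull $K_m$ of $\{x_n:n\ge m\}$. The sets $K_m$ are non-empty, decreasing, and weakly compact by reflexivity, so they have a common point $x$. Then $\int_0^{\tau_m}\norm{(\Psi_1x)(t)}\dx t\ge1$ for all $m$. This is impossible, since $\Psi_1x$ is integrable and $\tau_m\to0$.
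\end{proof}

\end{document}
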